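\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[linesnumbered,vlined]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\DontPrintSemicolon
\SetKwInput{KwInput}{Input}
\RestyleAlgo{boxruled}

\newcommand{\restrict}[2]{{#1}\upharpoonright_{#2}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\pc}{\mathrm{pc}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\title{Testing piecewise shape restrictions with a doubly logarithmic number of conditional samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

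\begin{document}
\maketitle

\begin{abstract}
In the conditional sampling model, an algorithm examines an unknown distribution over $\{1,\ldots,n\}$ by drawing samples from its restrictions to subsets of the algorithm's choice.

In 2016, Fischer, Lachish and Vasudev gave general tests for shape-restricted properties in this model. Their tests learn the distribution, and so take at least $k$ samples for a shape with $k$ pieces. They also noted that some properties in their framework require this many.

We show that the standard $k$-piece properties are doubly exponentially easier. The distance to $k$-histograms, to $k$-modal distributions, and to $k$-piecewise polynomials of a fixed degree can be estimated to within $\epsilon$ from $\poly(1/\epsilon)\cdot\log\log\min\{k,n/k\}$ adaptive conditional samples. A matching lower bound in $k$ and $n$ holds even for non-tolerant testing. For general shapes, we reduce the case of $k$ pieces to that of a bounded number of pieces at a cost of $\poly(1/\epsilon)\cdot\min\{\log k,\log\log(n/k)\}$ samples.

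The main tool is a procedure that finds one interval of a random partition of the domain without constructing the others.
\end{abstract}

\section{Introduction}

\subsection{Historical background}

A distribution tester receives samples from an unknown distribution $\mu$ over $[n]=\{1,\ldots,n\}$, and must decide whether $\mu$ has a given property or is far from it in the $\ell_1$ distance \cite{BFRSW}. Among the most studied properties are restrictions on the shape of $\mu$, such as being monotone \cite{BKR}, having at most $k$ modes, or being a $k$-histogram, that is, constant on each of $k$ intervals \cite{ILR}. With ordinary samples these tasks have a cost polynomial in $n$. For example, testing $k$-histograms to a fixed accuracy takes $\tilde\Theta(\sqrt{nk})$ samples \cite{CDKL}.

The {\em conditional sampling model} \cite{CFGM,CRS} lets the tester choose a set and obtain a sample conditioned on it. Here a number of samples independent of $n$ suffices for testing uniformity \cite{CFGM,CRS}, for testing monotonicity \cite{Can,Nar}, and for estimating the distance to a known distribution \cite{Nar}. Comparing two unknown distributions takes $\tilde\Theta(\log\log n)$ samples \cite{FJOPS,ACK,CCK}, and estimating the weight of a typical element takes $\Theta(\log\log n)$ \cite{AFL}.

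Canonne, Diakonikolas, Gouleakis and Rubinfeld \cite{CDGR} unified shape restrictions through the notion of an {\em $L$-decomposable} property, whose members can be cut into $L$ intervals that are each light or nearly uniform. Histograms with $k$ pieces have $L=k$, while $k$-modal distributions and $k$-piecewise polynomials have $L=k\cdot\poly(\log n,1/\epsilon)$. Fischer, Lachish and Vasudev \cite{FLV} showed that every such property can be tested with $L\cdot\poly(1/\epsilon)$ conditional samples, and tolerantly tested with $L\cdot\poly(\log n,1/\epsilon)$. Their method is to {\em pull} a partition of the domain, by cutting it at sampled points, and then to learn $\mu$ over that partition.

They also observed that $\Omega(L)$ conditional samples are needed for some $L$-decomposable property. That property encodes a hard property of strings, so it says nothing about the shape restrictions that motivated the theory. For these, to our knowledge, no bound sublinear in $k$ was known.

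\subsection{Results and techniques}

We determine, for fixed accuracy, the conditional sample complexity of $k$-histograms, $k$-modal distributions and $k$-piecewise polynomials of a fixed degree. For each of them it is
\[
 \Theta\big(\log\log\min\{k,\,n/k\}\big).
\]
The upper bound (Theorem \ref{thm:main}) is polynomial in $1/\epsilon$, and holds for estimating the distance to the property, with no relaxation of $k$. The lower bound (Theorem \ref{thm:lower}) holds for non-tolerant testing. In particular, $O(\log\log k)$ samples suffice however large the domain is.

We also treat distributions made of $k$ pieces of any shape for which a bounded number of pieces can be handled efficiently (Theorem \ref{thm:general}). This covers piecewise log-concave distributions, for which the resulting bound is tight when $k\ge n^{\Omega(1)}$. Table \ref{tab} lists the results. We make no attempt to optimize the dependence on $\epsilon$ or the running time.

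\begin{table}[h]
\caption{Adaptive conditional sample complexity, for a small fixed $\epsilon$}\label{tab}
\begin{center}\small
\begin{tabular}{|l|c|c|c|}
\hline
Property & Testing \cite{FLV} & Tolerant \cite{FLV} & Both tasks, this work\\ \hline
$k$-histogram & $O(k)$ & $k\cdot\poly(\log n)$ & $\Theta(\log\log\min\{k,n/k\})$\\ \hline
$k$-modal & $k\cdot\poly(\log n)$ & $k\cdot\poly(\log n)$ & $\Theta(\log\log\min\{k,n/k\})$\\ \hline
$k$-piecewise polynomial & $k\cdot\poly(\log n)$ & $k\cdot\poly(\log n)$ & $\Theta(\log\log\min\{k,n/k\})$\\ \hline
$k$-piecewise log-concave & $k\cdot\poly(\log n)$ & $k\cdot\poly(\log n)$ & $O(\min\{\log k,\log\log(n/k)\})$\\ \hline
\end{tabular}
\end{center}
\end{table}

We first replace the bound on the number of pieces by a price per piece. The priced problem is nearly additive over a pulled partition, so it is enough to solve it on a few random intervals. Related ideas give query bounds independent of $k$ for unions of $k$ intervals and for piecewise functions \cite{KR,BBBY,HY}. The closest work is the tolerant tester of Blum and Hu \cite{BH}, which also solves an optimization problem on a few random blocks. There the underlying distribution is known, or the blocks are located using more than $k$ unlabeled examples. For us, locating them is the main cost.

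We therefore simulate the pulled partition locally, in the spirit of partition oracles \cite{HKNO}. A binary search over length scales, as in predecessor search \cite{Wil}, compares neighborhoods of a sampled point to a random reference set. Random reference sets were used for related purposes in \cite{FJOPS,ACK,AFL}. This gives an $O(\log\log n)$ bound.

Two more ideas remove the dependence on $n$. If we keep each point $y$ with probability $|x-y|^{-1/2}$ and sample once from what remains, the answer typically reveals the length scale of the piece around $x$ up to a $\poly(k)$ factor. This leaves $O(\log k)$ scales to search. A piece can still interact with far longer pieces, which we do not try to find from $x$. Instead we write the optimum as a telescoping sum, each term of which involves only one scale and those below it.

The lower bound hides a scale, as do those of \cite{ACK,CCK}. We hide an independent scale in each of many blocks. Under a suitable prior, the posterior of a newly seen scale is non-increasing whatever the algorithm does, and a short counting argument finishes the proof.

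\section{Preliminaries}

Logarithms are in base $2$. Factors such as $\log k$ and $\log\log k$ in complexity bounds are understood to be at least $1$, and $k\le n$ throughout. Intervals are intervals of integers, and functions on intervals are extended by zero to $\mathbb Z$. We write $\|h\|$ for the $\ell_1$ norm, $d$ for the $\ell_1$ distance, and $\restrict{\mu}{A}$ for $\mu$ conditioned on $A$. The {\em weight} of $A$ is $\mu(A)$.

\begin{definition}[conditional oracle]
A {\em query} to $\mu$ is a non-empty set $A\subseteq[n]$. It is answered by an independent sample from $\restrict{\mu}{A}$, or by a uniform element of $A$ if $\mu(A)=0$. Queries may depend on earlier answers. An {\em $\epsilon$-test} for a property accepts its members, and rejects distributions at distance more than $\epsilon$ from it, each with probability at least $2/3$.
\end{definition}

Query sets that extend beyond $[n]$ are intersected with $[n]$. To {\em $\zeta$-estimate} a quantity is to find it up to an additive error of $\zeta$ with probability at least $1-\zeta$.

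\begin{definition}[shapes]
A {\em shape} is a family $\cB$ of non-negative functions, each defined on an interval, that contains the non-negative constants and is closed under restriction to subintervals and under multiplication by non-negative scalars. For a non-negative $h$ on an interval, $\pc(h)$ is the least number of {\em pieces} in a partition of this interval into intervals on which $h$ belongs to $\cB$. The property $\cB_k$ consists of the distributions $\chi$ over $[n]$ with $\pc(\chi)\le k$.
\end{definition}

We single out two shapes. In the {\em polynomial case}, $\cB$ consists of the non-negative functions given by polynomials of degree at most a fixed $D$, and hidden constants may depend on $D$. For $D=0$ this gives the $k$-histograms. In the {\em modal case}, $\cB$ consists of the unimodal functions, and $\cB_k$ is the property of being $k$-modal, meaning having at most $k$ peaks.

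The {\em overlap} of two non-negative functions is $\ov(\nu,h)=\sum_x\min\{\nu(x),h(x)\}$. It is concave, monotone and $1$-Lipschitz in $h$. For a distribution $\nu$ over an interval, and $h$ ranging over functions on that interval, let
\[
 \opt_\nu(j,b)=\sup\{\ov(\nu,h):\pc(h)\le j,\ \|h\|\le b\},\qquad \opt=\opt_\mu(k,1).
\]
Distributions satisfy $d(\mu,\chi)=2-2\ov(\mu,\chi)$, and scaling $h$ up cannot decrease the overlap. Hence $d(\mu,\cB_k)=2-2\,\opt$, and our task is to estimate $\opt$.

\begin{definition}
A shape is {\em tractable} if $\opt_\nu(j,b)$ can always be $\zeta$-estimated with $\poly(j,b,1/\zeta)$ queries to $\nu$.
\end{definition}

\subsection{Anchors}

A {\em cut} is a half-integer. The {\em ends} of $\{a,\ldots,b\}$ are the cuts $a-\frac12$ and $b+\frac12$, and the cuts strictly between them are {\em interior} to it.

\begin{definition}
Let $P$ be a finite set of cuts, called {\em anchors}. In the polynomial case, $\cH(P)$ consists of the non-negative functions that are polynomials of degree at most $D$ between consecutive anchors and vanish elsewhere. In the modal case, $\cH(P)$ consists of $0$ and the pointwise maxima of finitely many {\em bricks} $t\one_I$, where $t\ge0$ and $I$ is a finite interval with at least one end in $P$.
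\end{definition}

\begin{observation}\label{obs:anchors}
Let $h\in\cH(P)$ and $h'\in\cH(P')$.
\begin{enumerate}
\item On any interval, $h$ has at most $|P|+1$ pieces. In the modal case it has at most $\max\{1,|P|\}$, and conversely a function with $j$ pieces is in $\cH(P'')$ for some $P''$ of size $j$.
\item Some $h''\in\cH(P\cup P')$ satisfies $\max\{h,h'\}\le h''\le h+h'$.
\item If $C$ is a possibly infinite interval, then $h\one_C\in\cH(P_C)$, where $P_C$ consists of the finite ends of $C$ and the anchors of $P$ interior to $C$.
\end{enumerate}
\end{observation}
\begin{proof}
The first item is clear for polynomials. In the modal case, between consecutive anchors $h$ is the maximum of a non-increasing and a non-decreasing function. So it is non-increasing up to some cut, its {\em bottom}, and non-decreasing afterwards. It is also non-decreasing before the first anchor and non-increasing after the last, so cutting at the bottoms leaves unimodal pieces. Conversely, put an anchor next to a maximum of each piece. For the second item take the sum in the polynomial case and the maximum in the modal case. The third follows from the definition.
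\end{proof}

\subsection{Basic tools}

An interval partition is {\em $\xi$-fine} if each of its cells is a singleton or has weight at most $\xi$.

\begin{lemma}[\cite{FLV}]\label{lem:fine}
From $O(\xi^{-1}\log(1/\xi\zeta))$ unconditional samples one can produce a partition into $O(\xi^{-1}\log(1/\xi\zeta))$ intervals that is $\xi$-fine with probability at least $1-\zeta$.
\end{lemma}

\begin{lemma}[\cite{DKW}]\label{lem:dkw}
With probability at least $1-\gamma$, the empirical distribution of $O(\gamma^{-2}\log(1/\gamma))$ independent samples from a distribution on the line gives every interval its correct probability up to $\gamma$.
\end{lemma}

\begin{observation}\label{obs:poly}
Let $g$ be a polynomial of degree at most $D$ that is non-negative on an interval $I$ and has average $a$ there. Then $g=O(a)$ on $I$. If $|I|>D$, then also $|g'|=O(a/|I|)$ at all real points within distance $|I|$ of $I$.
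\end{observation}
\begin{proof}
The first claim is trivial for $|I|\le D$. Otherwise rescale $I$ to $\{1/|I|,\ldots,1\}$. The average of $|g|$ over these points is a norm on the polynomials of degree at most $D$, and it converges to the $L^1[0,1]$ norm, uniformly on bounded sets, as $|I|$ grows. So these norms are uniformly equivalent, and the claims follow since the space has finite dimension.
\end{proof}

\section{Handling a bounded number of pieces}

We start with one constant or monotone piece.

\begin{lemma}\label{lem:one}
Fix a finite interval $J$ and one of the types constant, non-increasing or non-decreasing. Let $\phi_J(b)$ be the largest $\ov(\nu,h)$ over all $h\ge0$ with $\|h\|\le b$ that have this type on $J$ and vanish elsewhere. Then $\phi_J(b)$ can be $\zeta$-estimated with $\poly(b,1/\zeta)$ queries to the distribution $\nu$.
\end{lemma}
\begin{proof}
The function $\phi_J$ is concave, non-decreasing and $1$-Lipschitz. Hence
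\[
 \phi_J(b)=\min_{0\le\beta\le1}\big(\beta b+\psi(\beta)\big),\qquad\text{where } \psi(\beta)=\sup_h\big(\ov(\nu,h)-\beta\|h\|\big).
\]
As $\psi$ is non-increasing, restricting $\beta$ to positive multiples of $1/\lceil2(b+1)/\zeta\rceil$ costs at most $\zeta/2$. So it suffices to estimate $\psi(\beta)$ with a number of queries polynomial in $1/\beta$ and the inverse accuracy. We estimate $\nu(J)$ by sampling. If it is negligible then so is $\psi$, and otherwise we pass to $\restrict{\nu}{J}$, which divides $\psi$ by $\nu(J)$. Thus assume that $\nu$ is a distribution over $J=[M]$, and by symmetry that the type is constant or non-increasing.

Let $N_t(m)=|\{y\in[m]:\nu(y)>t\}|$ and $S_t(m)=N_t(m)-\beta m$. If $\{h>t\}=[m_t]$, then $\ov(\nu,h)-\beta\|h\|=\int_0^\infty S_t(m_t)\,dt$. The allowed values of $m_t$ are $0$ and $M$ for the constant type, and $0,\ldots,M$ for the other. For $t<t'$ the difference $S_t-S_{t'}$ is non-decreasing in $m$, so the smallest allowed maximizer of $S_t$ is non-increasing in $t$. These maximizers therefore define a function $h$, and $\psi(\beta)=\int_0^\infty\max_mS_t(m)\,dt$.

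Draw $x\sim\nu$ and a uniform $U\in[0,1]$, and put $t=U\nu(x)$. Then $(x,t)$ is uniform in $\{(x,t):0\le t<\nu(x)\}$. For the constant type, $Y=\max\{0,1-\beta M/N_t(M)\}$ has mean $\psi(\beta)$.

For the non-increasing type, let $M_{-1}=0$ and $M_j=\min\{2^j,M\}$, and define
\[
 n_j=N_t(M_j)-N_t(M_{j-1}),\qquad \Delta_j=\max_{m\le M_j}S_t(m)-\max_{m\le M_{j-1}}S_t(m)\in[0,n_j].
\]
For a small $\xi>0$ let $Y=\Delta_j/\max\{n_j,\xi M_j\}\in[0,1]$, where $M_{j-1}<x\le M_j$. Then $\psi(\beta)=\int\sum_j\Delta_j\,dt$, while $\E Y=\int\sum_j\Delta_jn_j/\max\{n_j,\xi M_j\}\,dt$. Corresponding terms differ by at most $\xi2^j$, and only if $\Delta_j>0$. In that case $S_t(m)>0$ for some $m>2^{j-1}$, so $2^j<2N_t(M)/\beta$. Since $\int N_t(M)\,dt=1$, we get $|\E Y-\psi(\beta)|\le4\xi/\beta$.

It remains to approximate $Y$. Write $M'$ for $M$ or $M_j$, according to the type. Knowing $N_t(m)/M'$ up to $\gamma$ for all $m\le M'$ determines $Y$ up to $O(\gamma/\beta+\gamma/\xi)$. By Lemma \ref{lem:dkw}, it suffices to draw $s=\poly(1/\gamma)$ uniform points $y\in[M']$, and to decide for each whether $\nu(y)/\nu(x)>U$. By querying $\{x,y\}$ we can $(\gamma/s)$-estimate $\min\{1,\nu(y)/\nu(x)\}$. As $U$ is independent of $x$ and $y$, each decision is then wrong with probability $O(\gamma/s)$. Averaging independent copies of $Y$ completes the proof.
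\end{proof}

With $J=[n]$ and $b=1$, this already estimates the distance to monotonicity with $\poly(1/\epsilon)$ queries.

Call a shape {\em flat} if, for every $\xi>0$, each member $g$ is within distance $\xi\|g\|$ of a step function with $\poly(1/\xi)$ steps. Polynomials are flat by Observation \ref{obs:poly}. So are log-concave functions, for which $O(\xi^{-1}\log(1/\xi))$ steps suffice \cite{CDSS}.

\begin{lemma}\label{lem:flat}
For a flat shape, $\poly(j,b,1/\zeta)$ queries suffice to find $\ov(\nu,h)$ up to $\zeta$, simultaneously for all $h$ with $\pc(h)\le j$ and $\|h\|\le b$, with probability at least $1-\zeta$.
\end{lemma}
\begin{proof}
Let $\xi=\zeta/(4b+4)$. Each such $h$ is within $\xi b$ of a non-negative step function $h'$ with $r=j\cdot\poly(1/\xi)$ steps. Take a $(\xi/r)$-fine partition from Lemma \ref{lem:fine}. The cells on which $h'$ is not constant have total weight at most $\xi$. Any other cell $C$ contributes exactly $\phi_C(\|h'\one_C\|)$ to $\ov(\nu,h')$, with the constant type. As $\phi_C$ is $1$-Lipschitz, it suffices to estimate each $\phi_C$ by Lemma \ref{lem:one} on a polynomially fine grid in $[0,2b]$.
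\end{proof}

\begin{lemma}\label{lem:few}
In both the polynomial and the modal case, given a set $F$ of at most two cuts and a distribution $\nu$ over an interval, the quantity
\[
 \opt^F_\nu(j,b)=\sup\{\ov(\nu,h):h\in\cH(P\cup F),\ |P|\le j,\ \|h\|\le b\}
\]
can be $\zeta$-estimated with $\poly(j,b,1/\zeta)$ queries.
\end{lemma}
\begin{proof}
The polynomial case follows from Lemma \ref{lem:flat}. In the modal case, enlarge the domain of $\nu$ to an interval $J$ that reaches the cuts of $F$. We may assume that $h$ vanishes outside $J$, moving outside anchors to its ends. For a small $\xi$, take a $\xi$-fine partition of $J$ and refine it by $F$. Let $Q$ contain the ends of all cells, and $O(\xi^{-2})$ more cuts in each cell $C$, so that every cut in $C$ is within $\xi^2|C|$ of $Q$.

We first move $P$ into $Q$. The cells that have an interior anchor have total weight at most $j\xi$. Delete the bricks contained in any such cell $C$. Move each anchor $p$ interior to $C$ to the nearer end of $C$ if it is within $\xi|C|$ of it, and otherwise to the nearest cut of $Q$. Move the ends of bricks along with their anchors.

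A remaining brick with an end at $p$ contains all of $C$ on one side of $p$. Under the first kind of move it grows by at most $\xi|C|$, and only if its length was at least $(1-\xi)|C|$. Under the second it grows by at most $\xi^2|C|$, and its length was at least $\xi|C|$. So each end moves outwards by at most a $2\xi$ fraction of the length, and each level set of $h$ grows by a factor of at most $1+4\xi$. Since $h$ changed only in cells of total weight $j\xi$, after rescaling it we have lost at most $(j+4)\xi$ of the overlap.

Next, a bottom that is not in $Q$ lies between consecutive cuts of $Q$, in an interval of weight at most $\xi$. Setting $h$ to zero on this interval lets us take the bottom in $Q$.

Now $h$ consists of at most $2j+4$ monotone segments with ends in $Q$, each with an anchor at its high end. Conversely, every function of this form is in $\cH(P\cup F)$. So, up to $O((j+1)\xi)$, the desired quantity is the maximum of $\sum_I\phi_I(b_I)$, over such layouts of segments $I$ and over multiples $b_I$ of $\xi$ with sum at most $b$. Only polynomially many values $\phi_I(b_I)$ occur, and we estimate all of them by Lemma \ref{lem:one}.
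\end{proof}

Lemma \ref{lem:flat}, and Lemma \ref{lem:few} with $F=\emptyset$, give the following.

\begin{corollary}\label{cor:tractable}
The polynomial, log-concave and unimodal shapes are tractable.
\end{corollary}

\section{Putting a price on the pieces}

From here through Section \ref{sec:main}, let $\delta=\Theta(\epsilon)$ be sufficiently small, with $1/\delta$ an integer. For a tractable shape and $k<\delta^{-2}$ we can estimate $\opt$ directly, so we assume that $k\ge\delta^{-2}$.

A {\em price pair} is $(\beta,\kappa)\in\{\delta,2\delta,\ldots,1\}^2$. Given one, let $\lambda=\kappa/k$, and define
\[
 \gain(\nu,h)=\ov(\nu,h)-\beta\|h\|,\qquad L(\beta,\kappa)=\sup_{h:[n]\to[0,\infty)}\big(\gain(\mu,h)-\lambda\,\pc(h)\big).
\]
The problem defining $\opt$ is not convex. Its duality gap is nevertheless small, by an argument of the Shapley--Folkman type (see \cite{AE}).

\begin{lemma}\label{lem:dual}
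For every shape, $\opt\le\min\big(L(\beta,\kappa)+\beta+\kappa\big)\le\opt+7\delta$, where the minimum is over all price pairs.
\end{lemma}
\begin{proof}
The first inequality follows by substituting any $h$ with $\pc(h)\le k$ and $\|h\|\le1$. For the second, let $\mathcal T$ be the convex hull of all triples $(\ov(\mu,h),\|h\|,\pc(h)/k)$. We claim that every $(o,b,c)\in\mathcal T$ satisfies
\begin{equation}\label{eq:hull}
 o-\max\{0,b-1\}-\max\{0,c-1\}\le\opt+5\delta.
\end{equation}

View $(o,b,c)$ as the expected triple of a random function with finitely many outcomes. Keep this function with probability $s=(1-3\delta)/\max\{1,b,c\}$, and otherwise replace it by $0$. Greedily choose a $\delta$-fine partition of $[n]$ with at most $3/\delta\le3\delta k$ cells, and restrict the function to each cell. Summed over the cells, the expected overlap is $so$, the expected norm is at most $1$, and the expected number of pieces is at most $sck+3\delta k\le k$.

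Consider the linear program that chooses, for each cell separately, probabilities for these outcomes, and maximizes the expected overlap subject to the last two bounds. At an optimal vertex all but at most two cells are deterministic. On an exceptional cell use the expected function if the cell is a singleton, which by concavity loses nothing, and otherwise use $0$, which loses at most $\delta$. Hence $\opt\ge so-2\delta$. As $o\le1$, this gives (\ref{eq:hull}).

By the minimax theorem, the minimum over $(\beta,\kappa)\in[0,1]^2$ of
\[
 L(\beta,\kappa)+\beta+\kappa=\sup_{\mathcal T}\big(o+\beta(1-b)+\kappa(1-c)\big)
\]
equals the supremum of the left side of (\ref{eq:hull}). Rounding a minimizer up to a price pair adds at most $2\delta$.
\end{proof}

\section{Reference sets and how to weigh with them}

Let $\tau=1/(\delta k)$ and $\theta=3\tau/\delta$. For $\alpha\le1$, let $R_\alpha$ denote a random set that contains each point of $[n]$ independently with probability $\alpha$.

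\begin{observation}\label{obs:ref}
We have $\Pr[\mu(R_\alpha)>\alpha/\zeta]\le\zeta$. If the points of weight at most $a$ have total weight at least $w$, then $\Pr[\mu(R_\alpha)<w\alpha/2]\le4a/(w\alpha)$.
\end{observation}
\begin{proof}
Use Markov's inequality for the first claim, and Chebyshev's inequality, applied to the points of weight at most $a$, for the second.
\end{proof}

Call $\mu$ {\em spread} if the points of weight at most $\theta$ have total weight at least $\delta$. The next lemma lets us assume this.

\begin{lemma}\label{lem:spread}
With $\poly(1/\delta)$ queries we can output one of the statements ``$\mu$ is spread'' and ``$\opt\ge1-8\delta$'', so that with probability at least $1-\delta$ the statement is true.
\end{lemma}
\begin{proof}
Draw $y\sim\mu$, query $R_{3\tau}\cup\{y\}$, and let $p$ be the probability that the answer is not $y$. If $\mu$ is not spread, then $p\le\delta+3\tau/\theta=2\delta$.

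Suppose that $\opt<1-8\delta$. There are fewer than $k/3$ points of weight above $3/k$, and keeping only their weights gives a function with at most $k$ pieces. So the other points have total weight at least $8\delta$. By Observation \ref{obs:ref}, $\mu(R_{3\tau})\ge12/k$ with probability at least $1/2$, and hence $p\ge8\delta\cdot\frac12\cdot\frac34=3\delta$. We estimate $p$ up to $\delta/3$, and output the first statement if the estimate exceeds $5\delta/2$ and the second otherwise.
\end{proof}

\begin{lemma}[weighing]\label{lem:weigh}
Let $\mu$ be spread, let $\alpha\ge\theta$, and let $X$ be a set with $0<\mu(X)\le\alpha$. Then $\mu(X)/\alpha$ can be $\zeta$-estimated with $\poly(1/\delta,1/\zeta)$ queries.
\end{lemma}
\begin{proof}
For $\alpha\ge1$ use unconditional samples. Otherwise draw $R=R_\alpha$ and $y\sim\mu$. Let $p_1$ be the probability that the answer to $X\cup R$ is in $R$, and $p_2$ the probability that the answer to $X\cup R\cup\{y\}$ is in $X$. Conditioned on containing a given point $y$, the set $R$ is distributed as $R\cup\{y\}$. Therefore
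\[
 p_1=\alpha\sum_y\mu(y)\,\E\left[\frac1{\mu(X\cup R\cup\{y\})}\right]=\frac{\alpha\,p_2}{\mu(X)}.
\]
By Jensen's inequality the expectation is at least $1/(3\alpha)$ when $\mu(y)\le\theta$, so $p_1\ge\delta/3$. It thus suffices to estimate $p_1$ and $p_2$ up to $O(\zeta\delta)$ and return $p_2/p_1$.
\end{proof}

\section{Pulling a partition locally}

Let $\Gamma$ be the set of points appearing in a sample from $\mu$ whose size is Poisson with mean $1/\tau$. Points belong to $\Gamma$ independently, a set $X$ avoids $\Gamma$ with probability $e^{-\mu(X)/\tau}$, and $\E|\Gamma|\le\delta k$. Our algorithms never draw all of $\Gamma$.

Fix an integer shift $z$. The {\em dyadic intervals} are the sets $(z+a2^s,z+(a+1)2^s]\cap\mathbb Z$, for integers $a$ and $s\ge0$.

\begin{definition}[frames and runs]
A {\em frame} is a pair $(g,G)$ of powers of two with $1\le g<G$. Its {\em fine cells} and {\em coarse cells} are the dyadic intervals of lengths $g$ and $G$ respectively. A cell is {\em hit} if it meets $\Gamma$. A {\em run} is the union of a maximal sequence of consecutive fine cells that are not hit and lie in one coarse cell. When $g=1$, each singleton $\{x\}$ with $x\in\Gamma$ is also a run.
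\end{definition}

For $g=1$ the runs form the pulled partition of \cite{FLV}, refined by the coarse cells.

\begin{lemma}\label{lem:pull}
Let $\mu$ be spread, $\zeta\le\delta$, and $N\ge4$ a power of two. Let $x\sim\mu$, and let a frame with $G\le Ng$ be chosen by any randomized rule that may depend on $x$, all independently of $\Gamma$. There is a procedure with $\poly(1/\zeta)\cdot\min\{\log k,\log\log N\}$ queries that can be coupled with $\Gamma$ so that the following holds with probability $1-O(\zeta)$. It correctly reports whether the fine cell of $x$ is hit. If it is not, the procedure outputs the run containing $x$, and this run has weight at most $\tau\cdot\poly(1/\zeta)$.
\end{lemma}

Let $c_1\ni x,c_2,\ldots,c_M$ be the fine cells from $x$ to the right end of its coarse cell. Put $Z_m=c_1\cup\cdots\cup c_{\min\{m,M\}}$ and $T=\tau/\zeta$. Call $m\in[M+1]$ {\em safe} if $m=M+1$ or $\mu(Z_m)\ge T$. Algorithm \ref{alg:safe} looks for a safe $m$ for which $Z_{m-1}$ is light.

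\begin{algorithm}[htpb]
\caption{Finding a safe index}\label{alg:safe}
\KwInput{A spread distribution $\mu$, the cells $c_1,\ldots,c_M$, parameters $N$ and $\zeta$}
Set $\Lambda=(\log N)/\zeta$, $\alpha=\theta/\zeta^2$, $\alpha'=\theta\Lambda/\zeta$ and $m=M+1$\;
\lIf{$\alpha\ge1$}{\Return $m$}
\If{$\alpha'<1$ and $\log N\le k$}{
Draw $R'=R_{\alpha'}$. To probe $s\in\{0,\ldots,\log N\}$, query $Z_{2^s}\cup R'$ once, and call $s$ {\em small} if the answer is in $R'$ and {\em large} otherwise. Declare $-1$ small and $\log N+1$ large\;
Find by binary search a large $s$ for which $s-1$ is small, and set $m=\min\{2^s,M+1\}$\;
}
Draw $R=R_\alpha$\;
\While{$m>1$ and a query to $Z_{m-1}\cup R$ returns a point $y\notin R$}{Set $m$ to the index with $y\in c_m$\;}
\Return $m$\;
\end{algorithm}

\begin{proof}[Proof of Lemma \ref{lem:pull}]
We first show that, with probability $1-O(\zeta)$, Algorithm \ref{alg:safe} returns a safe $m$ with $\mu(Z_{m-1})\le2\alpha/\zeta^2$ and stays within the query bound. We abort it if it exceeds that bound. The claim is trivial if $\alpha\ge1$. Otherwise, by Observation \ref{obs:ref} we may assume that $T/\zeta\le\mu(R)\le\alpha/\zeta$, and that $T\Lambda\le\mu(R')\le\alpha'/\zeta$ if $R'$ is drawn.

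{\em The binary search.} Let $B=\Lambda\alpha'/\zeta$. A probe calls a set of weight below $T$ large, or a set of weight above $B$ small, with probability at most $1/\Lambda$. There are $O(\log\log N)$ probes, so we may assume that this never happens. Then $m$ is safe when the loop starts, and $\mu(Z_{2^{s-1}})\le B$ if $s\ge1$.

{\em The output of the loop.} The cells with unsafe indexes have total weight below $T\le\zeta\mu(R)$. So in each round, moving to an unsafe index is at most $\zeta$ times as likely as stopping, and the output is unsafe with probability at most $\zeta$.

Let $W=\mu(Z_{m-1}\setminus R)$. A round stops with probability at most $\mu(R)/W$. Given that it does not stop, it at least halves $W$ with probability at least $1/2$. So for each $a\ge0$, in expectation at most two rounds start with $\zeta W/\mu(R)\in(2^a,2^{a+1}]$. The probability of stopping with $W>\mu(R)/\zeta$ is thus at most $\sum_a2\cdot2^{-a}\zeta=4\zeta$. This gives the bound on $\mu(Z_{m-1})$.

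{\em The length of the loop.} Suppose that initially $Z_{m-1}$ consists of at most three special fine cells and a remainder of weight at most $W_0$. Each special cell supplies $y$ at most once. Consider the other rounds, and let $W'$ be the current weight of the remainder outside $R$. Such a round continues with probability at most $W'/\tau$, and given that it continues, it at least halves $W'$ in expectation. So more than $a$ of these rounds continue with probability at most $2^{-a}W_0/\tau$.

Taking $W_0=1$ bounds the loop by $O(\log(k/\zeta))$ rounds. This suffices if the search is skipped, since then $k<\log N$ or $k\le\poly(\Lambda)$. If the search is performed, we show that $W_0=\tau\cdot\poly(\Lambda)$ is valid with probability $1-O(\zeta)$, which gives $O(\log\Lambda)$ rounds. This is clear if $s=0$ or $2^{s-1}\ge M$, so assume otherwise.

Call a dyadic interval {\em heavy} if its weight is at least $\Lambda B$, and a {\em fork} if both its halves are heavy. The forks are no more numerous than the minimal heavy intervals, so there are at most $1/(\Lambda B)$ of them. For a dyadic $J$, let $J'$ and $J''$ be the next two dyadic intervals of the same length. Call $x$ {\em unlucky} if some dyadic $J\ni x$ has $\mu(\{y\in J:y\ge x\})\le B$, and one of $J,J',J''$ contains a fork of length at least $|J|/N$. A fork accounts for at most $3(\log N+1)$ intervals $J$, and each $J$ accounts for unlucky points of total weight at most $B$. Hence $x$ is unlucky with probability $O(\zeta)$. This event does not depend on the frame.

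Suppose that $x$ is not unlucky, and take the dyadic $J\ni x$ of length $2^{s-1}g$. Its part from $x$ onwards lies in $Z_{2^{s-1}}$, so it has weight at most $B$, and $Z_{m-1}\subseteq J\cup J'\cup J''$. In each of these three intervals the heavy dyadic subintervals of length at least $g$ form a chain, since two disjoint ones would yield a fork. So each is a union of at most one heavy fine cell and $O(\log N)$ intervals that are not heavy. Thus $W_0=O(\Lambda B\log N)=\tau\cdot\poly(\Lambda)$ is valid.

{\em Simulating $\Gamma$.} Run the algorithm to the right of $x$ and, symmetrically, to its left. On each side, unless $m=M+1$, the set $Z_m$ meets $\Gamma$ with probability at least $1-e^{-1/\zeta}$, and we assume that it does. If $m=1$ on some side, we report that the cell of $x$ is hit. Otherwise let $X\ni x$ be the union of the two sets $Z_{m-1}$. Then $\Gamma\cap X$ determines the required output, because on a side where $m\le M$ and $Z_{m-1}$ is not hit, $c_m$ must be hit. Moreover the run, if there is one, lies in $X$. By Lemma \ref{lem:weigh} we $\zeta$-estimate $\mu(X)/\tau$, and we draw a Poisson number of samples from $X$ with the estimated mean. Poisson variables whose means differ by $\zeta$ can be coupled to agree with probability $1-\zeta$, so this simulates $\Gamma\cap X$.
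\end{proof}

\section{Estimating the distance to a piecewise property}

\begin{theorem}\label{thm:general}
For every tractable shape $\cB$, the distance $d(\mu,\cB_k)$ can be estimated to within $\epsilon$, with probability at least $2/3$, using $\poly(1/\epsilon)\cdot\min\{\log k,\log\log(n/k)\}$ queries.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:spread} we may assume that $\mu$ is spread. By Lemma \ref{lem:dual} it suffices to estimate $L=L(\beta,\kappa)$ up to $O(\delta)$ for each price pair. Use $z=0$ and the frame $(1,N)$, where $N$ is the least power of two that is at least $n/(\delta k)$. Intersect all runs with $[n]$. They partition $[n]$ into $r\le2|\Gamma|+\lceil n/N\rceil$ intervals, and $\E r\le4\delta k$. For a run $u$ let
\[
 v(u)=\sup_{h:u\to[0,\infty)}\big(\gain(\mu\one_u,h)-\lambda(\pc(h)-1)\big)\in[0,\mu(u)].
\]
Restricting a function on $[n]$ to the runs shows that $L\le\sum_uv(u)$. Concatenating functions on the runs shows that $\sum_uv(u)\le L+\lambda r$. So if $u$ is the run of a point $x\sim\mu$, then $Y=v(u)/\mu(u)\in[0,1]$ satisfies $L\le\E Y\le L+4\delta$.

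We find $u$ by Lemma \ref{lem:pull} with $\zeta=\delta$. If $u$ is a singleton then $Y=1-\beta$. Otherwise we may assume that $\mu(u)\le\lambda\cdot\poly(1/\delta)$, and with $\nu=\restrict{\mu}{u}$ we have
\begin{equation}\label{eq:local}
 Y=\sup_{j\ge0,\ b\ge0}\big(\opt_{\nu}(j+1,b)-\beta b-j\lambda/\mu(u)\big).
\end{equation}
Only $j\le\mu(u)/\lambda$ and $b\le1/\beta$ matter, and $b$ may be restricted to a fine grid. Lemma \ref{lem:weigh} gives $\mu(u)/\lambda$ to any inverse polynomial additive accuracy, which is enough because $j\ge1$ matters only when $\mu(u)\ge\lambda$. By tractability, $Y$ can thus be $\delta$-estimated with $\poly(1/\delta)$ further queries. Averaging $\poly(1/\delta)$ independent trials, each clipped to $[0,1]$, and using Hoeffding's inequality and a union bound over the price pairs, completes the proof.
\end{proof}

\section{Removing the dependence on the domain size}\label{sec:main}

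In this section we are in the polynomial or the modal case, $\mu$ is spread, and a price pair is fixed. We define a random variable $S$ whose mean can replace $L(\beta,\kappa)$, and can be estimated using only frames with $\log N=O(\delta^{-1}\log k)$.

\subsection{Generations, nodes and marks}

Let $K$ be the least power of two that is at least $k^4$, and let $N=K^{1/\delta}$. Choose $e_0\in[\log N]$ uniformly, and set $G_0=1$ and $G_i=2^{e_0}N^{i-1}$ for $i\ge1$. The {\em generation} $\gen(r)$ of a number $r\ge1$ is the $i$ with $G_{i-1}\le r<G_i$. We use only generations up to $\gen(n)$, and choose the shift $z$ uniformly modulo $G_{\gen(n)}$.

A {\em node} of generation $i$ is a run of the frame $(G_{i-1},G_i)$ that has positive weight. Nodes of different generations count as different even if they are equal as sets. A node is {\em below} $u$ if it is contained in $u$ and has a smaller generation. Each coarse cell lies within a fine cell of every larger generation, so two different nodes are disjoint unless one is below the other.

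A node is {\em inner} if its coarse cell is not hit, in which case it equals that cell. Otherwise it is {\em outer}. A node that is below another node is inner, so the outer nodes are pairwise disjoint.

Each node $u$ has a set $F_u$ of at most two free anchors. If $u=\{x\}$ with $x\in\Gamma$, these are its two ends. Otherwise, each end of $u$ that is not an end of its coarse cell borders a hit fine cell. For each such end, $F_u$ contains the end itself if $u$ has generation $1$, and the far end of the hit cell if $u$ has a larger generation. The {\em value} of $u$ is
\[
 V(u)=\sup\{\gain(\mu\one_u,h)-\lambda|P|:\ P\text{ a finite set of cuts},\ h\in\cH(P\cup F_u)\}\in[0,\mu(u)].
\]

Write $\langle a\rangle=\max\{1,|a|\}$. Algorithm \ref{alg:mark} proposes a generation for a point using one query.

\begin{algorithm}[htpb]
\caption{Marking a point}\label{alg:mark}
\KwInput{A point $x$ with $\mu(x)>0$}
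Form $A_x$ by including each $y\in[n]$ independently with probability $\langle x-y\rangle^{-1/2}$\;
Query $A_x$, and let $y$ be the answer\;
\Return the {\em mark} $\gen(\langle x-y\rangle)$\;
\end{algorithm}

Let $\pi_i(x)$ be the probability that $x$ gets the mark $i$. For a node $u$ of generation $i$, define
\[
 m(u)=\sum_{x\in u}\mu(x)\pi_i(x),\qquad
 \rho(u)=\begin{cases}k/\delta&\text{if $u$ is inner,}\\ 1/(\delta\mu(u))&\text{if $u$ is outer.}\end{cases}
\]
Given $e_0$, $z$ and $\Gamma$, draw independent Poisson variables $X_u$ with means $\rho(u)m(u)$, and call $u$ {\em active} if $X_u\ge1$. An active node is {\em maximal} if it is not below another active node. Let $S$ be the sum of $V(u)$ over the maximal active nodes, which are pairwise disjoint.

\subsection{The marks find the right scale}

For the analysis, fix $h$ on $[n]$ with $\pc(h)\le k$, $\|h\|\le1$ and $\ov(\mu,h)\ge\opt-\delta$. We choose a set $P$ of at most $k+1$ anchors, a partition of $[n]$ into at most $2k$ {\em segments}, and a function $\bar h\ge h$ with $\|\bar h\|=O(1)$.
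\begin{itemize}
\item In the polynomial case the segments are the pieces, and $P$ is the set of their ends. On each piece, $\bar h$ is the maximum of $h$ there; its norm is bounded by Observation \ref{obs:poly}. The anchor of a segment is its left end.
\item In the modal case $P$ has a cut next to a maximum of each piece. It splits the piece into at most two segments, and is their anchor. We take $\bar h=h$.
\end{itemize}
In both cases $\bar h$ is non-increasing along each segment as one moves away from its anchor. Number the points of each segment $1,2,\ldots$ starting from the anchor, and let $r(x)$ be the number given to $x$.

For $0\le t<\min\{\mu(x),h(x)\}$, let $I(x,t)$ be the set of points $y$ in the segment of $x$ with $\bar h(y)>t$. This is an interval that starts at the anchor and contains $x$. Call $(x,t)$ {\em regular} if $I=I(x,t)$ satisfies
\[
 |\{y\in I:\mu(y)>t\}|\ge\delta|I|\qquad\text{and}\qquad r(x)\ge\delta|I|.
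\]
Let $\omega(x)\le\min\{\mu(x),h(x)\}$ be the measure of the set of $t$ for which $(x,t)$ is regular. For a fixed segment and $t$, at most $2\delta|I|$ points give irregular pairs. Integrating over $t$,
\begin{equation}\label{eq:regular}
 \sum_x\omega(x)\ge\ov(\mu,h)-2\delta\|\bar h\|\ge\opt-O(\delta).
\end{equation}

Call a point $x$ with $\omega(x)>0$ {\em reliable} if, with probability at least $1/2$, the answer $y$ in Algorithm \ref{alg:mark} satisfies $r(x)/K\le\langle x-y\rangle\le Kr(x)$.

\begin{lemma}\label{lem:mark}
The points that are not reliable have total $\omega$-weight $O(\delta)$.
\end{lemma}
\begin{proof}
Fix $x$ with $\omega(x)>0$, and a regular pair $(x,t)$ with $t\ge\omega(x)/2$. Let $I=I(x,t)$. The number of points $y\in I\cap A_x$ with $\mu(y)>t$ has mean $a\ge\delta\sqrt{|I|}\ge\delta\sqrt{r(x)}$. If $a\ge16$, then by Chebyshev's inequality this number is at least $a/2$ with probability at least $3/4$. If $a<16$, it is always at least $a/16$, since $x$ is counted. So with probability at least $3/4$,
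\[
 \mu(A_x)\ge w(x):=\delta\,\omega(x)\sqrt{r(x)}/32.
\]
The probability that this holds and the answer is a given $y$ is at most $\langle x-y\rangle^{-1/2}\mu(y)/w(x)$. Call $(x,y)$ {\em bad} if $\langle x-y\rangle\notin[r(x)/K,Kr(x)]$, and let $f(x)$ be the sum of these bounds over all $y$ for which $(x,y)$ is bad. Then $x$ is reliable if $f(x)\le1/4$, and
\[
 \sum_x\omega(x)f(x)\le\frac{32}{\delta}\sum_y\mu(y)\sum_{x:\,(x,y)\text{ bad}}\frac1{\sqrt{\langle x-y\rangle\,r(x)}}.
\]

Fix $y$ and a segment. On this segment $r(x)=|x-p|$ for some integer $p$; let $\Delta=|y-p|$. In a bad pair, one of $\langle x-y\rangle$ and $r(x)$ exceeds the other by a factor of more than $K$. By the triangle inequality, the larger then lies in $[\Delta/2,2\Delta]$, and so the smaller is at most $2\Delta/K$. Since $\sum_{j:\langle j\rangle\le s}\langle j\rangle^{-1/2}\le5\sqrt s$ for all $s>0$, the segment contributes $O(K^{-1/2})$ to the inner sum. There are at most $2k$ segments, so $\sum_x\omega(x)f(x)=O(k/(\delta\sqrt K))=O(\delta)$. Markov's inequality concludes the proof.
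\end{proof}

\subsection{Completeness and soundness}

\begin{lemma}[completeness]\label{lem:complete}
$\E S\ge\opt-\beta-\kappa-O(\delta)$.
\end{lemma}
\begin{proof}
We show that the active nodes cover most of $\omega$, and then divide $h$ among them.

{\em Good points.} Write $r=r(x)$ and $i=\gen(r)$. Call a reliable point $x$ {\em good} if the following hold.
\begin{enumerate}
\item No $G_j$ with $j\ge1$ lies in $[r/K,Kr]$.
\item All points within distance $r/\delta+1$ of $x$ lie in one coarse cell of generation $i$.
\item Either $i=1$, or the fine cell of generation $i$ containing $x$ is not hit.
\end{enumerate}
The first condition fails with probability at most $(2\log K+1)/\log N\le3\delta$ over $e_0$. When it holds, $G_i>Kr$, so the second fails with probability $O(1/(\delta K))=O(\delta)$ over $z$. Suppose that the first holds and the third fails. Then $1\le G_{i-1}<r/K$, so for each $I=I(x,t)$ we have $|I|>K$, and $x$ is within $|I|/K$ of $\Gamma$. At most $3|\Gamma||I|/K$ points of $I$ are that close to $\Gamma$. Integrating over $t$, such points have $\omega$-weight at most $3|\Gamma|\|\bar h\|/K$. With (\ref{eq:regular}) and Lemma \ref{lem:mark}, the good points have expected $\omega$-weight at least $\opt-O(\delta)$.

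{\em Covered points.} A good point $x$ lies in a node $u(x)$ of generation $i$, and has $\pi_i(x)\ge1/2$. Let $\omega_u$ be the $\omega$-weight of the good points with $u(x)=u$, so that $m(u)\ge\omega_u/2$. Say that a good $x$ is {\em covered} if $u(x)$ is active or is below an active node.

An outer node $u$ is inactive with probability at most $e^{-\omega_u/(2\delta\mu(u))}$. So it accounts for an expected uncovered $\omega$-weight of at most $2\delta\mu(u)$. As outer nodes are disjoint, their total is at most $2\delta$.

If $u(x)$ is inner, then the anchor of the segment of $x$ is interior to it. The inner nodes with a given interior anchor form a chain. Scan this chain from the largest generation downwards. The total of $\omega_u$ passed before the first active node exceeds $a$ with probability at most $e^{-ak/(2\delta)}$, so its mean is at most $2\delta/k$. All later nodes of the chain are below an active node. Summing over the anchors of $P$, the covered points have expected $\omega$-weight at least $\opt-O(\delta)$.

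{\em Dividing $h$.} Fix a maximal active node $u$, and let $P_u$ be the set of anchors of $P$ interior to $u$. These sets are disjoint for different $u$. Consider every regular pair $(x,t)$ such that $x$ is good and $u(x)$ equals $u$ or is below it, and let $I=I(x,t)$. As $|I|\le r(x)/\delta$, both ends of $I$ are interior to the coarse cell of $u(x)$. If $u(x)$ is below $u$, they are thus interior to $u$. If $u(x)=u$ and an end of $I$ is not interior to $u$, then $F_u$ has an anchor on that side, and we move this end of $I$ to that anchor. The resulting interval $I'$ satisfies $I'\cap u=I\cap u$.

In the modal case, let $h_u$ be the supremum of the bricks $t\one_{I'}$; only finitely many intervals occur. In the polynomial case, each $I$ is a piece. Take its polynomial on $I'$, add the least non-negative constant that makes it non-negative there, and let $h_u$ be the sum of these functions over the distinct pieces that occur. In both cases $h_u\in\cH(P_u\cup F_u)$, and $h_u(x)\ge\omega(x)$ for all the points $x$ considered. So $\sum_u\ov(\mu\one_u,h_u)$ is at least the $\omega$-weight of the covered points.

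The norm of $h_u$ can exceed $\|h\one_u\|$ only because of moved ends in a node of generation $i\ge2$. Consider a side of $u$ on which an end was moved. In the modal case, let $I$ be the original interval of the highest brick moved on this side, and $t$ its height. In the polynomial case, let $I$ be the one piece moved on this side, and $t$ the value of $\bar h$ on it. Then $\bar h\ge t$ on $I$, and $KG_{i-1}<|I|\le G_i$. The function $h_u$ extends beyond $u$ by one fine cell on this side. By Observation \ref{obs:poly}, in the polynomial case its values there are $O(t)$, and the added constant is $O(t/K)$. In both cases this side adds $O(t|I|/K)$ to the norm.

Let $H_i$ be the sum of $\bar h(y)$ over all $y$ with $G_{i-1}<r(y)\le G_i$. At least half of the points of $I$ are of this kind, so $t|I|\le2H_i$. Each generation has at most $2|\Gamma|$ such sides, and $\sum_iH_i=O(1)$. Hence $\sum_u\|h_u\|\le1+O(|\Gamma|/K)$. Using $(P_u,h_u)$ in the definition of $V(u)$ and taking expectations,
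\[
 \E S\ge\opt-O(\delta)-\beta\big(1+O(\delta)\big)-\lambda(k+1)=\opt-\beta-\kappa-O(\delta).\qedhere
\]
\end{proof}

\begin{lemma}[soundness]\label{lem:sound}
$\E S\le L(\beta,\kappa)+3\delta$.
\end{lemma}
\begin{proof}
Let $P_\Gamma$ be the set of cuts adjacent to points of $\Gamma$. For each maximal active node $u$, take any $P_u$ and $h_u\in\cH(P_u\cup F_u)$. Let $C$ be $u$ itself if $u\subseteq\Gamma$, and otherwise the maximal interval of $\mathbb Z\setminus\Gamma$ containing $u$. No anchor of $F_u$ is interior to $C$. So by Observation \ref{obs:anchors}, replacing $h_u$ by $h_u\one_C$ puts it in $\cH(P_u\cup P_\Gamma)$, and this does not decrease $\gain(\mu\one_u,h_u)$.

By the same observation, some $h^*\in\cH(P_\Gamma\cup\bigcup_uP_u)$ lies between $\max_uh_u$ and $\sum_uh_u$. As the nodes are disjoint, $\gain(\mu,h^*)\ge\sum_u\gain(\mu\one_u,h_u)$. Restricting $h^*$ to $[n]$ does not decrease its gain, and leaves at most $\sum_u|P_u|+2|\Gamma|+1$ pieces. Hence $S\le L(\beta,\kappa)+\lambda(2|\Gamma|+1)$, and we take expectations.
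\end{proof}

\subsection{Estimating the sum}

\begin{lemma}\label{lem:complexity}
The mean $\E S$ can be estimated to within $O(\delta)$, with probability at least $1-\delta^3$, using $\poly(1/\delta)\cdot\log\log k$ queries.
\end{lemma}
\begin{proof}
For a node $u$, let $\mathcal M(u)$ consist of the nodes that are maximal among the active nodes below $u$, and let $\Delta(u)=V(u)-\sum_{v\in\mathcal M(u)}V(v)$. Then $|\Delta(u)|\le\mu(u)$. Every active node that is not maximal belongs to $\mathcal M(u)$ for exactly one active $u$, so
\[
 S=\sum_{u\text{ active}}\Delta(u).
\]
Fix $e_0$, $z$ and $\Gamma$. Then $\Delta(u)$ is independent of $X_u$. A Poisson variable $X$ with mean $a$ satisfies $\Pr[X\ge1]=a\,\E[1/(1+X)]$, and hence
\[
 \E S=\sum_um(u)\,\E\left[\frac{\rho(u)\Delta(u)}{1+X_u}\right].
\]
Now draw $x\sim\mu$ and its mark $i$. Let $u$ be the node of generation $i$ containing $x$, and set $Y=\rho(u)\Delta(u)/(1+X_u)$, or $Y=0$ if there is no such node. Each $u$ is chosen with probability $m(u)$. So, averaging also over $e_0$, $z$ and $\Gamma$, we have $\E Y=\E S$.

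If $u$ is outer then $|Y|\le1/\delta$. A coarse cell of weight $a\tau$ is an inner node with probability $e^{-a}$, and then $|Y|\le a/\delta^2$. So clipping $Y$ to $[-\delta^{-3},\delta^{-3}]$ changes its mean by at most $\sup_{a>1/\delta}ae^{-a}/\delta^2\le\delta$. By Hoeffding's inequality, it now suffices to simulate $Y$ up to an error of $\delta$, with failure probability $O(\delta^4)$.

Choose $e_0$ and $z$, draw and mark $x$, and find $u$ by Lemma \ref{lem:pull} with $\zeta=\delta^4$. This takes $\poly(1/\delta)\cdot\log\log k$ queries, and also determines $F_u$ and whether $u$ is inner. If $u$ is a hit singleton, then $V(u)/\mu(u)=1-\beta$ and no node is below $u$. Otherwise we may assume that $\mu(u)\le\poly(1/\delta)/k$, and we weigh $u$ by Lemma \ref{lem:weigh}. In either case we know $\rho(u)\mu(u)$ to any inverse polynomial accuracy.

To simulate $X_u$, draw a Poisson number of samples from $u$ with mean $\rho(u)\mu(u)$, mark them, and count the marks equal to $i$. If $i\ge2$, also draw a Poisson number of samples from $u$ with mean $k\mu(u)/\delta$ and mark them. For each node $v$ below $u$, let $X_v$ count the latter samples that lie in $v$ and are marked with its generation. All these nodes are inner, so they are known coarse cells, and by Poisson splitting the $X_v$ have the correct joint law.

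This determines $\mathcal M(u)$, which with sufficiently high probability has $\poly(1/\delta)$ members. Finally,
\[
 Y=\frac{\rho(u)\mu(u)}{1+X_u}\left(\frac{V(u)}{\mu(u)}-\sum_{v\in\mathcal M(u)}\frac{\mu(v)}{\mu(u)}\cdot\frac{V(v)}{\mu(v)}\right).
\]
We estimate the ratios $\mu(v)/\mu(u)$ by sampling from $u$. For $v\in\mathcal M(u)\cup\{u\}$ and $\nu=\restrict{\mu}{v}$, we have $V(v)/\mu(v)=\sup_{j,b}\big(\opt_\nu^{F_v}(j,b)-\beta b-j\lambda/\mu(v)\big)$. We estimate this as we did (\ref{eq:local}), using Lemmas \ref{lem:few} and \ref{lem:weigh}. These steps take $\poly(1/\delta)$ queries in total.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\mathcal C$ be the property of being a $k$-histogram, of being $k$-modal, or of being a $k$-piecewise polynomial of a fixed degree. Then $d(\mu,\mathcal C)$ can be estimated to within $\epsilon$, with probability at least $2/3$, using $\poly(1/\epsilon)\cdot\log\log\min\{k,n/k\}$ queries.
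\end{theorem}
\begin{proof}
If $n/k\le k$ or $k<\delta^{-2}$, use Theorem \ref{thm:general} and Corollary \ref{cor:tractable}. Otherwise, by Lemma \ref{lem:spread} assume that $\mu$ is spread. By Lemmas \ref{lem:dual}, \ref{lem:complete} and \ref{lem:sound}, the minimum of $\E S+\beta+\kappa$ over the $\delta^{-2}$ price pairs is within $O(\delta)$ of $\opt$. We estimate each $\E S$ by Lemma \ref{lem:complexity}.
\end{proof}

\section{A matching lower bound}

\begin{theorem}\label{thm:lower}
Let $\cB$ be a shape each of whose members can be cut into at most $r_0$ monotone parts, where $r_0$ is a constant. Then every adaptive $\frac1{500}$-test for $\cB_k$ makes $\Omega(\log\log\min\{k,n/k\})$ queries, provided that $\min\{k,n/k\}$ is sufficiently large.
\end{theorem}

This applies to all the properties in Table \ref{tab}. Let $M=\min\{k,n/k\}$; the notation $o(1)$ refers to $M\to\infty$. Put $\ell=2\lfloor(\log M)/8\rfloor$ and $c=\lceil\log(1000r_0)\rceil$. Place $\lfloor k/(2\ell)\rfloor$ consecutive {\em blocks} of length $2^{\ell+c}\le n/k$ at the start of $[n]$, and give all other points weight zero.

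Each block $b$ gets an independent {\em level} $j_b\in[\ell]$, with $\Pr[j_b=j]$ proportional to $2^{-j}$. It is {\em high} if $j_b>\ell/2$. In the {\em yes case}, each block is cut into $2^{j_b}$ equal intervals, called tiles. The {\em no case} is the same, except that high blocks are cut into $2^{j_b+c}$ tiles. Each tile gets an independent uniform {\em color} in $\{1,2\}$. For $x$ in block $b$, the weight $\mu(x)$ is proportional to $2^{j_b}$ times the color of its tile.

\begin{lemma}\label{lem:far}
With probability $1-o(1)$, in the yes case $\mu\in\cB_k$, and in the no case $d(\mu,\cB_k)>1/500$.
\end{lemma}
\begin{proof}
The variable $2^{j_b}$ has mean $(1+o(1))\ell$, half of which comes from the high levels, and second moment $O(2^\ell)=O(k^{1/4})$. By Chebyshev's inequality we may assume that $\sum_b2^{j_b}=(\frac12+o(1))k$, and that the sum over high blocks is $(\frac14+o(1))k$. In the yes case $\mu$ is then a $k$-histogram, and so is in $\cB_k$.

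In the no case, each tile of a high block has weight at least $(1-o(1))/(2^ck)$. Split the tiles of each high block into consecutive groups of four. With probability $1-o(1)$, there are $(\frac1{256}+o(1))2^ck$ groups colored $1,2,1,2$. A function that is monotone on such a group differs from $\mu$ there by at least the weight of one of its tiles of color $1$. A member of $\cB_k$ is monotone on all but at most $r_0k\le2^ck/1000$ groups. So its distance from $\mu$ is at least $\frac1{256}-\frac1{1000}-o(1)$.
\end{proof}

The {\em base oracle} is the conditional oracle of the distribution proportional to $2^{j_b}$ on each block $b$, which ignores the colors, but it also reveals the color of each answer. We only consider queries that meet some block, since the others carry no information.

\begin{lemma}\label{lem:base}
For an algorithm making $Q$ queries to the base oracle, the acceptance probabilities in the two cases differ by at most $2cQ^34^Q/\ell$.
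\end{lemma}
\begin{proof}
We may assume that the algorithm is deterministic. A {\em collision} is a pair of answers that lie in one tile of the yes case and in different tiles of the no case. Use the same levels in both cases, and draw the color of a tile when it is first seen. The two executions can then be coupled to agree until a collision occurs, so it suffices to bound the probability of a collision in the yes case. Collisions occur only in high blocks, and two given points of a block $b$ form a collision for at most $c$ values of $j_b$.

Fix a block $b$ and $s\in[Q]$. Condition on the levels and colors of all other blocks, and on the first $s$ answers $x_1,\ldots,x_s$, of which only $x_s$ lies in $b$. This determines the first $s$ queries $A_1,\ldots,A_s$. Let $a_i=|A_i\cap b|$, and let $W_i$ be the unnormalized base weight of $A_i\setminus b$. By Bayes' rule, the conditional probability that $j_b=j$ is proportional to
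\[
 2^{-j}\cdot\prod_{i<s}\frac1{W_i+a_i2^j}\cdot\frac{2^j}{W_s+a_s2^j}=\prod_{i\le s}\frac1{W_i+a_i2^j}.
\]
This is non-increasing in $j$. Hence each $j>\ell/2$ has conditional probability at most $2/\ell$.

Generate the answer to each later query $A$ in two stages. First decide whether it falls in $b$. Then choose it uniformly from $A\cap b$, or from $A\setminus b$ according to the known levels. The second stage can be driven by random seeds that are independent of $j_b$, and we condition on these seeds as well. The rest of the execution is now determined by at most two bits per query, namely whether the answer is in $b$, and if so its color. So there is a list of at most $4^Q$ possible executions, which does not depend on $j_b$. Each of them has a collision in $b$ for at most $cQ^2$ values of $j_b$. The conditional probability of a collision in $b$ is therefore at most $2cQ^24^Q/\ell$.

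For a fixed $s$, the events that $b$ is first seen at time $s$ are disjoint for different $b$. Summing over $b$ and then over $s$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
A query to $\mu$ can be simulated by repeating it to the base oracle until an answer is kept, where an answer of color $a$ is kept with probability $a/2$. A test with $q$ queries thus uses at most $2q$ base queries in expectation. Stopping it after $Q=200q$ base queries changes each acceptance probability by at most $1/100$. By Lemma \ref{lem:far}, the acceptance probabilities in the two cases still differ by at least $1/4$. Lemma \ref{lem:base} then gives $Q=\Omega(\log\ell)=\Omega(\log\log M)$.
\end{proof}

\end{document}
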